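\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{remark}
\newtheorem{rema}[thm]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\mc{\mathcal}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title{Prescribed Ricci curvature in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53B30, 53C50, 35A01, 58C15}
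\keywords{Prescribed Ricci curvature, Pseudo-Riemannian metric, Ultrahyperbolic equation, Local solvability, Nash--Moser theorem}

\begin{document}

\begin{abstract}
We prove that any smooth nondegenerate symmetric 2-tensor in dimension at least three is, locally, the Ricci tensor of a smooth metric of any given signature.
This completes DeTurck's local existence theory for nondegenerate tensors, which covers Riemannian and Lorentzian metrics and, in the remaining signatures, analytic data.
We further show that, on a compact domain without trapped null geodesics, every small perturbation of a nondegenerate Ricci tensor is again a Ricci tensor, up to a finite-dimensional defect.
The defect vanishes under suitable convexity or analyticity assumptions.
\end{abstract}

\maketitle

\section{Introduction}

The prescribed Ricci curvature problem asks which symmetric tensor fields $R_{ab}$ have the form
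\begin{align}\label{eq-ricci}
\Ric(g)_{ab}=R_{ab}
\end{align}
for a metric $g_{ab}$.
Although there are as many equations as unknowns, the question is nontrivial even near a point.
Diffeomorphism invariance makes every covector characteristic, and the Bianchi identity imposes an additional first-order condition on $g$.
Where $R$ degenerates, this condition may have no solution.

The local theory for nondegenerate $R$ in dimension $n\ge3$ is due to DeTurck.
In \cite{DeTurck81}, he obtained Riemannian solutions for smooth $R$, and solutions of any signature for analytic $R$, see also \cite[Chapter 5]{Besse}.
Smooth Lorentzian solutions come from his study of the Cauchy problem in \cite{DeTurck83}.
Later developments include tensors of constant rank \cite{DG} and perturbations of the round sphere \cite{Hamilton84}.
The smooth existence theorems rest on a reduction to an elliptic or a hyperbolic system.
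In signature $(p,q)$ with $p,q\ge2$, in particular in split signature, the reduced system is ultrahyperbolic, so neither elliptic estimates nor a well-posed Cauchy problem are available.
As far as we know, the smooth problem has remained open in all these signatures.

Our first result settles it.
Since a cosmological term causes no extra work, we fix $\lambda\in\R$ and write
\[
\Ric^\lambda(g):=\Ric(g)-\lambda g .
\]
Equation \eqref{eq-ricci} is the case $\lambda=0$.
The following is contained in Theorem \ref{thm-local}:

\begin{ithm}\label{A}
Let $R_{ab}$ be a smooth symmetric tensor field on a manifold of dimension $n\ge3$, nondegenerate at a point $x_0$.
For any $p,q\ge 0$ with $p+q=n$, there is a smooth metric $g$ of signature $(p,q)$ near $x_0$ such that $\Ric^\lambda(g)=R$.
\end{ithm}
\noindent
No relation between the signatures of $g$ and $R$ is required.
The nondegeneracy assumption cannot be dropped in any signature, see Remark \ref{rem-sharp}.

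We derive Theorem \ref{A} from a statement about compact domains of any size.
A domain is called \emph{non-trapping} if it contains no inextendible null geodesic.
Theorems \ref{thm-main} and \ref{thm-convex} give:

\begin{ithm}\label{B}
Let $K$ be a non-trapping compact domain in a pseudo-Riemannian manifold $(M,g_0)$ and let $\Ric^\lambda(g_0)$ be nondegenerate on $K$.
There is a finite-dimensional space $\mc N$ of symmetric tensor fields on $K$ such that any $R$ sufficiently $C^\infty$-close to $\Ric^\lambda(g_0)$ can be written as
\[
R=\Ric^\lambda(g)+\nu ,
\]
where $g$ is a smooth metric on $K$ close to $g_0$ and $\nu\in\mc N$.
One can take $\mc N=0$ if there is a function $\phi$ with $g_0^{-1}(d\phi,d\phi)\ne0$ on $K$ and one of the following holds:
\begin{enumerate}[(a)]
\item $g_0$ is real-analytic,
\item the Hessian of $\phi$ is positive on all nonzero null vectors in $\ker d\phi$ over $K$.
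\end{enumerate}
\end{ithm}
\noindent
For instance, there is no defect on any compact domain in an indefinite pseudo-sphere, see Corollary \ref{cor-sphere}.

The geometric step of the proof is in section \ref{Lin}.
Usually, one adds a gauge term to the equation and shows afterwards that this term vanishes.
That requires a uniqueness theorem for the gauge equation, which is lacking in our situation.
We modify the \emph{unknown} of the linearized equation instead.
The linearized Ricci operator, composed on the right with an explicit differential operator, has scalar principal symbol, so no gauge condition needs to be propagated.
This substitution is a counterpart of DeTurck's gauge term and uses the inverse of the Ricci tensor in the same way.

In section \ref{Tame}, we invert systems with such a symbol modulo a finite-dimensional space.
The estimates hold in all Sobolev norms for one fixed neighbourhood of coefficients, which is what yields $C^\infty$ solutions.
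The techniques in that section are borrowed.
Semiglobal solvability under a non-trapping condition goes back to Duistermaat and H\"ormander \cite{DH}, and we use complex absorption as in \cite{Vasy}.
Operators of real principal type were combined with the Nash--Moser method by Goodman and Yang \cite{GY} and by Nakamura and Maeda \cite{NM}, in connection with isometric embeddings.
The nonlinear equation is treated in sections \ref{Main} and \ref{Special}.
The standard analytic results that we use are stated in appendix \ref{app}.

\section{Linearization and formal solutions}\label{Lin}

This section contains the two geometric ingredients of the article.
These are the factorization in Proposition \ref{prop-factor} and the formal solution in Proposition \ref{prop-formal}.

\subsection{Preliminaries}

All objects are smooth unless stated otherwise.
We use abstract indices, with round brackets for symmetrization.
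Indices are raised by the metric $g$ under consideration, and $\nabla$ is its Levi-Civita connection.
A \emph{compact domain} $K\subset M$ is a compact submanifold of codimension zero with smooth boundary.
The space of symmetric 2-tensor fields on $K$, smooth up to the boundary, is denoted by $\mc S(K)$ and carries the $C^\infty$ topology.

\begin{defn}
A compact domain $K$ in a pseudo-Riemannian manifold is \emph{non-trapping} if no inextendible null geodesic is contained in $K$.
\end{defn}

The \emph{Bianchi operator} of $g$ acts on symmetric tensors by
\[
(\beta_g h)_c:=\nabla^a h_{ac}-\tfrac12\nabla_c\tr_g h .
\]
The contracted Bianchi identity and $\nabla g=0$ give
\begin{align}\label{bianchi}
\beta_g\Ric^\lambda(g)=0 .
\end{align}
Let $\mc D_g$ be the linearization of $\Ric^\lambda$ at $g$.
The classical variation formula, cf.\ \cite[section 1.K]{Besse}, holds in any signature and reads
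\begin{align}\label{lin}
(\mc D_gh)_{ab}=\tfrac12(\Delta_Lh)_{ab}-\lambda h_{ab}+\nabla_{(a}(\beta_gh)_{b)} .
\end{align}
Here the Lichnerowicz operator $\Delta_L$ is the sum of $-\nabla^c\nabla_c$ and an algebraic curvature term.
Naturality of $\Ric^\lambda$ implies, for any vector field $v$,
\begin{align}\label{nat}
\mc D_g(\mc L_vg)=\mc L_v\Ric^\lambda(g) .
\end{align}

\subsection{Factorization}

Assume that $S_{ab}:=\Ric^\lambda(g)_{ab}$ is nondegenerate, with inverse $(S^{-1})^{ab}$.
Then $S$ is itself a metric, and its Levi-Civita connection differs from $\nabla$ by the tensor
\[
F_a{}^c{}_b:=(S^{-1})^{cd}\bigl(\nabla_{(a}S_{b)d}-\tfrac12\nabla_dS_{ab}\bigr).
\]

\begin{prop}\label{prop-factor}
For a symmetric tensor field $k_{ab}$, put
\[
Q_gk:=2k-\mc L_vg,\qquad\text{where}\quad v^a:=(S^{-1})^{ab}(\beta_gk)_b .
\]
Then the composition $P_g:=\mc D_g\circ Q_g$ is
\begin{align}\label{P}
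(P_gk)_{ab}=(\Delta_Lk)_{ab}-2\lambda k_{ab}+2F_a{}^c{}_b\,(\beta_gk)_c .
\end{align}
In particular, $P_g$ has order two and principal symbol $g^{ab}\xi_a\xi_b\cdot\mathrm{id}$.
\end{prop}

\begin{proof}
By the Leibniz rule and $S_{bc}v^c=(\beta_gk)_b$, we have
\begin{align*}
(\mc L_vS)_{ab}&=v^c\nabla_cS_{ab}+2S_{c(a}\nabla_{b)}v^c\\
&=2\nabla_{(a}\bigl(S_{b)c}v^c\bigr)-2v^c\bigl(\nabla_{(a}S_{b)c}-\tfrac12\nabla_cS_{ab}\bigr)
=2\nabla_{(a}(\beta_gk)_{b)}-2F_a{}^c{}_b(\beta_gk)_c .
\end{align*}
According to \eqref{nat}, $P_gk=2\mc D_gk-\mc L_vS$.
After substituting \eqref{lin}, the terms $2\nabla_{(a}(\beta_gk)_{b)}$ cancel and \eqref{P} remains.
\end{proof}

Thus any solution of $P_gk=f$ provides the solution $h=Q_gk$ of $\mc D_gh=f$.

\subsection{Formal solutions}

Formal solvability is a part of DeTurck's theory \cite{DeTurck81}.
We include a short proof that is independent of the signature.
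Let $\eta$ be a constant diagonal metric on $\R^n$, $n\ge3$, and let $\Box:=\partial^a\partial_a$.
The operator $\Box$ is surjective on polynomials, as one sees by solving recursively in powers of one variable.
The same holds in any positive number of variables.

\begin{lem}\label{lem-poly}
Let $e_{ab}=e_{(ab)}$ and $\gamma_a$ be homogeneous polynomial tensors of degrees $m$ and $m+1$, respectively, where $m\ge-1$ and $e=0$ if $m=-1$.
If $\beta_\eta e=0$, then there is a homogeneous polynomial symmetric tensor $h_{ab}$ of degree $m+2$ such that
\[
-\tfrac12\Box h_{ab}+\partial_{(a}(\beta_\eta h)_{b)}=e_{ab},\qquad \beta_\eta h=\gamma .
\]
\end{lem}

\begin{proof}
It suffices to find a polynomial solution and take its part of degree $m+2$.
Choose a symmetric $k$ with $\Box k_{ab}=2\partial_{(a}\gamma_{b)}-2e_{ab}$.
Applying $\beta_\eta$ gives $\Box\beta_\eta k=\Box\gamma$, so $\omega:=\gamma-\beta_\eta k$ lies in $\ker\Box$.
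We need a symmetric $k'\in\ker\Box$ with $\beta_\eta k'=\omega$, since then $h=k+k'$ is a solution.

The derivative $\partial^1$ is surjective on polynomials in $\ker\Box$.
Indeed, if $\Box f=0$ and $\partial^1u=f$, then $\Box u$ does not depend on $x^1$ and can be removed by subtracting from $u$ a polynomial in the other variables.
Hence we can choose $t_{1j}=t_{j1}$ and then $t_{11}$ in $\ker\Box$ so that
\[
\partial^1t_{1j}=\omega_j\quad(j\ge2),\qquad \partial^1t_{11}=\omega_1-\sum_{j\ge2}\partial^jt_{j1}.
\]
With all other components zero, $\partial^at_{ab}=\omega_b$.
The tensor $k':=t-\frac1{n-2}(\tr_\eta t)\,\eta$ satisfies $(\beta_\eta k')_b=\partial^at_{ab}$, as required.
\end{proof}

\begin{prop}\label{prop-formal}
Let $R_{ab}$ be nondegenerate at $0\in\R^n$, $n\ge3$.
There is a smooth metric $g_0$ near $0$ with $g_0(0)=\eta$ such that $\Ric^\lambda(g_0)-R$ vanishes to infinite order at $0$.
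\end{prop}

\begin{proof}
We write $O(m)$ for terms whose Taylor series has no part of degree less than $m$.
Suppose that $g(0)=\eta$ and
\begin{align}\label{ind}
R-\Ric^\lambda(g)=O(m),\qquad \beta_gR=O(m+1).
\end{align}
For $m=-1$ these conditions are empty and we start with $g=\eta$.
Let $e$ be the part of degree $m$ of $R-\Ric^\lambda(g)$.
By \eqref{bianchi}, $\beta_g(R-\Ric^\lambda(g))=O(m+1)$, and the part of degree $m-1$ of this relation is $\beta_\eta e=0$.

In coordinates,
\begin{align}\label{beta-coord}
(\beta_gR)_c=g^{ab}\bigl(\partial_aR_{bc}-\tfrac12\partial_cR_{ab}\bigr)-g^{ab}\Gamma_a{}^d{}_bR_{dc}.
\end{align}
If $h$ is homogeneous of degree $m+2$, it follows that
\[
(\beta_{g+h}R)_c=(\beta_gR)_c-R_{cd}(0)\,\eta^{da}(\beta_\eta h)_a+O(m+2).
\]
Likewise,
\[
\Ric^\lambda(g+h)_{ab}=\Ric^\lambda(g)_{ab}-\tfrac12\Box h_{ab}+\partial_{(a}(\beta_\eta h)_{b)}+O(m+1).
\]
As $R(0)$ is invertible, Lemma \ref{lem-poly} provides $h$ such that $g+h$ satisfies \eqref{ind} with $m+1$ in place of $m$.
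This defines a formal power series.
By Borel's lemma, it is the Taylor series of a smooth $g_0$.
\end{proof}

\section{Tame inverses}\label{Tame}

We now study linear systems with the principal symbol found in Proposition \ref{prop-factor}.
The goal is Proposition \ref{prop-inverse}, for which we need an escape function and one commutator estimate.

\subsection{Setting}

Let $K$ be a non-trapping compact domain in $(M,g_0)$.
Doubling a slightly larger domain, we embed a neighbourhood of $K$ into a closed manifold $N$.
An auxiliary Riemannian metric on $N$ defines the norm $|\xi|$ of covectors, the gradient and divergence, the product $\la\cdot,\cdot\ra$ on $L^2$ (linear in the first argument) and the Sobolev norms $\|\cdot\|_s$.
We fix a smooth function $w\ge0$ on $N$ whose zero set is $K$.

Consider triples $\sigma=(A,B,C)$, where $A^{ab}$ is a real symmetric tensor field on $N$, while $B^a$ and $C$ take values in complex $d\times d$ matrices.
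For $\ep\ge0$ and $u:N\to\C^d$, put
\begin{align}\label{L}
\begin{split}
Tu&:=-\dv(A\,du)+i\dv\bigl((w+\ep)\operatorname{grad}u\bigr),\\
L_{\sigma,\ep}u&:=Tu+B^a\partial_au+Cu ,
\end{split}
\end{align}
where $T$ acts componentwise.
The principal symbol of both operators is
\[
\ell:=p-i(w+\ep)|\xi|^2,\qquad\text{where}\quad p:=A^{ab}\xi_a\xi_b .
\]
For $\ep=0$, the absorbing term containing $w$ vanishes on $K$.

Fix $A_0$ equal to $g_0^{-1}$ near $K$, and let $p_0$ and $\ell_0$ be the symbols for $A=A_0$, $\ep=0$.
The Hamiltonian vector field of a symbol $a$ is denoted by $H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$.

\begin{lem}\label{lem-escape}
There are a real function $q$ on $T^*N\setminus0$, homogeneous of degree zero, and constants $\Lambda,\delta>0$ such that
\begin{align}\label{escape}
H_pq+\Lambda\,|\xi|^{-3}\re(\bar\ell_0\ell)\ge|\xi|
\end{align}
whenever $\|A-A_0\|_{C^1}\le\delta$ and $0\le\ep\le\delta$.
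\end{lem}

\begin{proof}
The field $|\xi|^{-1}H_{p_0}$ descends to a vector field $Z$ on the cosphere bundle $S^*N$.
The zero set $\Sigma\subset S^*N$ of $\ell_0$ is compact and consists of the null codirections over $K$.
We claim that $Zq>0$ on $\Sigma$ for some $q\in C^\infty(S^*N)$.

To see this, we use a duality argument as in \cite{Sullivan}.
If the claim fails, then $\Sigma\ne\emptyset$ and the subspace $\{Zq|_\Sigma\}\subset C^0(\Sigma)$ misses the open cone of positive functions.
By the Hahn--Banach theorem, some probability measure on $\Sigma$ annihilates all functions $Zq$.
This measure is invariant under the flow of $Z$, so its support contains a complete orbit.
The orbit projects to an inextendible null geodesic in $K$, which is a contradiction.

By compactness, $H_{p_0}q+\Lambda|\xi|^{-3}|\ell_0|^2$ is positive on $S^*N$ for large $\Lambda$.
Multiplying $q$ and $\Lambda$ by a common constant, we make it at least $2|\xi|$.
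Then \eqref{escape} follows by continuity and homogeneity.
\end{proof}

\subsection{Basic estimate}

In the next lemma, the lower-order terms may be arbitrarily large while $\delta$ stays fixed.
This will allow us to differentiate the equation any number of times.

\begin{lem}\label{lem-basic}
There is an integer $r\ge2$, depending only on $n$, with the following property.
For any $d$ and any $b>0$, there are an invertible scalar pseudodifferential operator $Y$ of order zero and a constant $c>0$ such that
\begin{align}\label{basic}
\re\la L_{\sigma,\ep}u,Yu\ra\ge\|u\|_{1/2}^2-c\,\|u\|_0^2,\qquad u\in C^\infty(N,\C^d),
\end{align}
whenever $\|A-A_0\|_{C^1}\le\delta$, $0\le\ep\le\delta$ and $\|\sigma\|_{C^r}\le b$.
\end{lem}

\begin{proof}
Write $L=L_{\sigma,\ep}$.
Choose $\mu$, depending only on $d$ and $b$, so that the operator norm of the matrix $B^a\xi_a$ is at most $(\mu-1)|\xi|$.
Put $e:=\exp(-\mu q)$.
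Let $E$ and $J$ be scalar operators of orders $0$ and $-1$ with principal symbols $e$ and $\mu\Lambda e^2|\xi|^{-3}\ell_0$, respectively, and set
\[
Y:=-iE^*E+J .
\]
These operators do not depend on $\sigma$ and $\ep$.
From $EL=TE+[E,T]+E(B^a\partial_a+C)$ we get
\[
\re\la Lu,Yu\ra=-\im\la TEu,Eu\ra+\re\la Gu,u\ra ,
\]
where
\[
G:=iE^*[E,T]+iE^*E\,(B^a\partial_a+C)+J^*L .
\]
Since $A$ is real and symmetric, integration by parts gives
\[
-\im\la TEu,Eu\ra=\int_N(w+\ep)\,|d(Eu)|^2\ge0 .
\]

The commutator $[E,T]$ has principal symbol $-iH_e\ell=-i\mu e\,H_\ell q$.
Hence $G$ has order one and principal symbol
\[
e^2\bigl(\mu H_\ell q-B^a\xi_a+\mu\Lambda|\xi|^{-3}\bar\ell_0\ell\bigr).
\]
As $\re H_\ell q=H_pq$, the inequality \eqref{escape} shows that the Hermitian part of this matrix is at least $e^2|\xi|$.
G\aa rding's inequality yields
\[
\re\la Gu,u\ra\ge c_1\|u\|_{1/2}^2-c_2\|u\|_0^2,\qquad c_1>0 .
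\]
By section \ref{app-psido}, the constants are uniform for $\|\sigma\|_{C^r}\le b$, where $r$ depends only on $n$.

Finally, $iY$ has positive principal symbol, so $Y$ is elliptic of index zero.
It becomes invertible after adding a smoothing operator of finite rank.
This changes $\la Lu,Yu\ra$ by at most a uniform multiple of $\|u\|_0^2$.
Dividing $Y$ by $c_1$ gives \eqref{basic}.
\end{proof}

\subsection{Inversion}

Fix $d$ and a triple $\sigma_0=(A_0,B_0,C_0)$.
Let $\mc U$ be the set of smooth triples with $\|\sigma-\sigma_0\|_{C^{r+1}}<\delta$.

\begin{prop}\label{prop-inverse}
There is a smoothing operator $\Theta$ of finite rank such that $L_{\sigma,0}+\Theta$ is bijective on $C^\infty(N,\C^d)$ for all $\sigma\in\mc U$.
The inverses $V(\sigma)$ form a smooth tame family and, for all integers $s\ge0$,
\begin{align}\label{tame}
\|V(\sigma)f\|_s\le c_s\bigl(\|f\|_s+\|\sigma\|_{C^{s+2}}\|f\|_0\bigr).
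\end{align}
\end{prop}

\begin{proof}
Throughout, $L=L_{\sigma,\ep}$ and all constants are independent of $\sigma\in\mc U$ and $\ep\in[0,\delta]$.

(i)
Take $Y$ and $c$ from Lemma \ref{lem-basic}.
Let $\Pi$ be the projection onto a finite sum of eigenspaces of the auxiliary Laplacian, so large that
$c\|u\|_0^2\le c\|\Pi u\|_0^2+\frac12\|u\|_{1/2}^2$ for all $u$.
With $\Theta:=c\,(Y^*)^{-1}\Pi$, the inequality \eqref{basic} becomes
\[
\re\la(L+\Theta)u,Yu\ra\ge\tfrac12\|u\|_{1/2}^2 .
\]
Thus, for smooth $u$ and $f:=(L+\Theta)u$, we have
\begin{align}\label{low}
\|u\|_0\le c_0\|f\|_0 .
\end{align}
In particular, $L+\Theta$ is injective on smooth functions.

(ii)
Let $X_1,\dots,X_m$ be vector fields spanning $TN$.
For a word $I=(i_1,\dots,i_s)$ of length $s\ge1$, write $X_I=X_{i_1}\cdots X_{i_s}$.
Modulo first-order operators, $[X_i,T]$ equals $\sum_{j,l} a_i^{jl}X_jX_l$, with coefficients depending linearly on the 1-jet of $(A,w+\ep)$.
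Commuting $X_I$ through $L$ therefore gives
\begin{align}\label{commute}
X_ILu=LX_Iu+\sum_{\alpha=1}^s\sum_{j,l}a_{i_\alpha}^{jl}\,X_j\bigl(X_lX_{I\setminus i_\alpha}u\bigr)+W_Iu ,
\end{align}
where $I\setminus i_\alpha$ is $I$ with its $\alpha$th letter omitted and $W_I$ has order at most $s$.
In local coordinates, the coefficient of a derivative of order $t$ in $W_I$ depends linearly on the derivatives of $(\sigma,w+\ep)$ of order at most $s+2-t$.
Since $\|\sigma\|_{C^2}$ is bounded on $\mc U$, the interpolation inequalities imply
\begin{align}\label{rest}
\|W_Iu\|_0\le c_s\sum_{t=0}^s\bigl(1+\|\sigma\|_{C^{s+2-t}}\bigr)\|u\|_t
\le c'_s\bigl(\|u\|_s+\|\sigma\|_{C^{s+2}}\|u\|_0\bigr).
\end{align}

Collect the functions $X_Iu$ into one vector-valued function $U$.
The first two terms on the right of \eqref{commute} are the components of $L_{\sigma',\ep}U$, for a triple $\sigma'=(A,B',C')$ of larger matrix size.
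The tensor $A$ is unchanged, and $\|\sigma'\|_{C^r}$ is bounded on $\mc U$ by a constant depending on $s$.
Lemma \ref{lem-basic}, with a new multiplier, thus gives
\[
\|U\|_{1/2}\le c_s\bigl(\|L_{\sigma',\ep}U\|_0+\|U\|_0\bigr).
\]
Combining this with \eqref{commute}, \eqref{rest} and $\|u\|_{s+1/2}\le c_s(\|U\|_{1/2}+\|u\|_s)$, we obtain
\[
\|u\|_{s+1/2}\le c_s\bigl(\|Lu\|_s+\|u\|_s+\|\sigma\|_{C^{s+2}}\|u\|_0\bigr).
\]
The term $\|u\|_s$ is absorbed by interpolation between $\|u\|_{s+1/2}$ and $\|u\|_0$.
Moreover, $\|Lu\|_s\le\|f\|_s+c_s\|u\|_0$, because $\Theta$ is smoothing.
Using \eqref{low}, we arrive at
\begin{align}\label{high}
\|u\|_s\le c_s\bigl(\|f\|_s+\|\sigma\|_{C^{s+2}}\|f\|_0\bigr).
\end{align}

(iii)
For $\ep>0$, the symbol $\ell$ has negative imaginary part.
Hence it is homotopic to $-i|\xi|^2$ through elliptic symbols, and $L+\Theta$ is elliptic of index zero.
By (i), it is bijective on smooth functions.
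For a fixed smooth $f$, the solutions $u_\ep$ are bounded in every Sobolev norm by \eqref{high}.
Along a sequence $\ep\to0$, they converge in $C^\infty$ to a solution of $(L_{\sigma,0}+\Theta)u=f$.
This proves bijectivity and \eqref{tame}.

The continuity of $(\sigma,f)\mapsto V(\sigma)f$ follows from \eqref{tame} and the identity
\[
V(\sigma)f-V(\tau)f'=V(\sigma)\bigl(f-f'+(L_{\tau,0}-L_{\sigma,0})V(\tau)f'\bigr).
\]
The family is then smooth tame by the fact (T2) in section \ref{app-tame}.
\end{proof}

\section{Prescribed Ricci curvature}\label{Main}

We return to the nonlinear problem.
In this section, $K$ is a non-trapping compact domain in $(M,g_0)$ on which $\Ric^\lambda(g_0)$ is nondegenerate.
The operator $P_{g_0}$ from \eqref{P} is then defined near $K$.
Let $P_{g_0}^*$ be its formal adjoint with respect to $g_0$.
The possible obstructions to solvability form the space
\[
\mc Z(K):=\{u\in L^2 : \supp u\subset K,\ P_{g_0}^*u=0\},
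\]
where $u$ is a symmetric tensor field and the equation holds in the sense of distributions on a neighbourhood of $K$.

\begin{prop}\label{prop-right}
The space $\mc Z(K)$ is finite-dimensional and its dimension is the codimension of $P_{g_0}\mc S(K)$ in $\mc S(K)$.
Let $\mc N$ be a complement of $P_{g_0}\mc S(K)$.
For $g$ in a neighbourhood of $g_0$ in $\mc S(K)$, the maps
\[
\widetilde P_g:\mc S(K)\times\mc N\to\mc S(K),\qquad (k,\nu)\mapsto P_gk+\nu ,
\]
have a smooth tame family of right inverses.
\end{prop}

\begin{proof}
(i)
Over a neighbourhood of $K$, choose an embedding $\iota$ of the bundle of symmetric 2-tensors into a trivial bundle with fibre $\R^d$, and a left inverse $\pi$ of $\iota$.
The operator
\[
\widehat P_gu:=\iota P_g(\pi u)-(1-\iota\pi)\dv(g^{-1}du)
\]
has principal symbol $g^{ab}\xi_a\xi_b\cdot\mathrm{id}$ and satisfies $\pi\widehat P_g=P_g\pi$.
On $K$ it has the form \eqref{L}, with $\ep=0$ and a real triple $\sigma_g$ whose first entry is $g^{-1}$.
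The map $g\mapsto\sigma_g$ is a nonlinear differential operator.

Let $\sigma_0$ be a real triple on $N$ that agrees with $\sigma_{g_0}$ near $K$.
With the extension operator $\Ext$ from section \ref{app-tame}, put
\[
\sigma(g):=\sigma_0+\Ext(\sigma_g-\sigma_{g_0}).
\]
For $g$ near $g_0$ this triple belongs to $\mc U$, and Proposition \ref{prop-inverse} defines the smooth tame family
\[
G(g)f:=\pi\re\bigl(V(\sigma(g))\Ext\iota f\bigr)\big|_K .
\]
As $L_{\sigma(g),0}=\widehat P_g$ on $K$ and this operator is real, we have
\begin{align}\label{rho}
P_gG(g)f=f+\rho(g)f,\qquad\text{where}\quad \rho(g)f:=-\pi\re\bigl(\Theta V(\sigma(g))\Ext\iota f\bigr)\big|_K .
\end{align}
All the maps $\rho(g)$ take values in one finite-dimensional space $\mc N_0\subset\mc S(K)$.
By \eqref{tame} for $s=0$, each of them is continuous in the $L^2$ norm.

(ii)
By \eqref{rho}, $P_{g_0}\mc S(K)$ has finite codimension.
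Any linear functional $\psi$ vanishing on it satisfies $\psi(f)=-\psi(\rho(g_0)f)$.
Hence $\psi$ is $L^2$-continuous and is given by pairing with some $u\in L^2(K)$.
The condition $\psi\circ P_{g_0}=0$ says precisely that $u$, extended by zero, belongs to $\mc Z(K)$.
This proves the first assertion.

(iii)
Since $\widetilde P_{g_0}$ is surjective, there is a linear map $\Xi:\mc N_0\to\mc S(K)\times\mc N$ with $\widetilde P_{g_0}\Xi=\mathrm{id}$.
Put
\[
G'(g)f:=(G(g)f,0)-\Xi\rho(g)f,\qquad \alpha(g):=(\widetilde P_g-\widetilde P_{g_0})\,\Xi .
\]
Then $\widetilde P_gG'(g)=1-\alpha(g)\rho(g)$.
The endomorphism $\rho(g)\alpha(g)$ of the finite-dimensional space $\mc N_0$ depends smoothly on $g$ and vanishes at $g_0$.
Thus, for $g$ near $g_0$,
\[
G'(g)\Bigl(1+\alpha(g)\bigl(1-\rho(g)\alpha(g)\bigr)^{-1}\rho(g)\Bigr)
\]
is a smooth tame family of right inverses of $\widetilde P_g$.
\end{proof}

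The central statement of the article now follows from the Nash--Moser theorem.

\begin{thm}\label{thm-main}
Let $K$ be a non-trapping compact domain in $(M,g_0)$ and let $\Ric^\lambda(g_0)$ be nondegenerate on $K$.
There is a subspace $\mc N\subset\mc S(K)$ with $\dim\mc N=\dim\mc Z(K)<\infty$ such that the map
\begin{align}\label{map}
(g,\nu)\mapsto\Ric^\lambda(g)+\nu
\end{align}
takes every neighbourhood of $(g_0,0)$ in $\mc S(K)\times\mc N$ onto a neighbourhood of $\Ric^\lambda(g_0)$ in $\mc S(K)$.
\end{thm}

\begin{proof}
The map \eqref{map} is smooth tame near $(g_0,0)$, with derivative $(h,\nu')\mapsto\mc D_gh+\nu'$.
By Proposition \ref{prop-factor}, the composition of this derivative with the smooth tame family $(k,\nu')\mapsto(Q_gk,\nu')$ is $\widetilde P_g$.
By Proposition \ref{prop-right}, the derivative thus has a smooth tame family of right inverses near $(g_0,0)$.
The claim follows from the fact (T3) in section \ref{app-tame}.
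\end{proof}

\section{Prescribed Ricci curvature: special cases}\label{Special}

The defect in Theorem \ref{thm-main} disappears when $\mc Z(K)=0$.
We verify this for small domains, which gives the local existence theorem, and then for two classes of large domains.

\subsection{Small domains}

\begin{thm}\label{thm-local}
Let $R_{ab}$ be a smooth symmetric tensor field on a manifold of dimension $n\ge3$, nondegenerate at $x_0$.
Let $\eta$ be any nondegenerate symmetric form on the tangent space at $x_0$.
There is a smooth metric $g$ near $x_0$, of the same signature as $\eta$, such that $\Ric^\lambda(g)=R$.
Its value at $x_0$ can be taken arbitrarily close to $\eta$.
\end{thm}

\begin{proof}
Choose coordinates centred at $x_0$ in which $\eta$ is diagonal, and let $g_0$ be the metric from Proposition \ref{prop-formal}.
Denote by $K_t$ the closed coordinate ball of radius $t$.
For small $t$, the tensor $\Ric^\lambda(g_0)$ is nondegenerate on $K_t$.
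The ball also lies in a convex normal neighbourhood of $g_0$, so it is non-trapping.

By Proposition \ref{prop-right}, the spaces $\mc Z(K_t)$ are finite-dimensional.
They decrease as $t\to0$, hence they stabilize.
An $L^2$ field supported at a point is zero, so $\mc Z(K_t)=0$ for small $t$.
We fix such a ball $K$.

Let $\chi$ be a compactly supported function on $\R^n$ equal to one near $0$, and put
\[
R_\tau:=\Ric^\lambda(g_0)+\chi(x/\tau)\bigl(R-\Ric^\lambda(g_0)\bigr),\qquad\tau>0 .
\]
Since $R-\Ric^\lambda(g_0)$ vanishes to infinite order at $x_0$, we have $R_\tau\to\Ric^\lambda(g_0)$ in $\mc S(K)$ as $\tau\to0$.
By Theorem \ref{thm-main} with $\mc N=0$, any neighbourhood of $g_0$ in $\mc S(K)$ contains a metric $g$ with $\Ric^\lambda(g)=R_\tau$, for some $\tau>0$.
It remains to note that $R_\tau=R$ near $x_0$.
\end{proof}

\begin{rema}\label{rem-sharp}
The Bianchi obstruction observed in \cite{DeTurck81} shows that some assumption on $R$ is needed in every signature.
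Consider
\[
R_{ab}=x^1\delta_{ab}+\tfrac12\bigl(\delta^1_a\delta_{bc}+\delta^1_b\delta_{ac}\bigr)x^c .
\]
Then $R(0)=0$ and $\partial_{(a}R_{b)c}-\frac12\partial_cR_{ab}=\delta^1_{(a}\delta_{b)c}$.
If $\Ric^\lambda(g)=R$ near the origin, then \eqref{bianchi} and \eqref{beta-coord} force $g^{1c}(0)=0$ for all $c$, which is impossible.
The dimension assumption is needed too.
On a surface, $\Ric^\lambda(g)$ is a multiple of $g$, so a definite tensor never arises from an indefinite metric.
\end{rema}

\subsection{Analytic and convex cases}

On larger domains, elements of $\mc Z(K)$ can be excluded by unique continuation from the outside.

\begin{thm}\label{thm-convex}
In the setting of Theorem \ref{thm-main}, let $\phi$ be a smooth function near $K$ with $g_0^{-1}(d\phi,d\phi)\ne0$ on $K$.
Assume that
\begin{enumerate}[(a)]
\item $g_0$ is real-analytic near $K$, or
\item $v^av^b\nabla_a\nabla_b\phi>0$ for all nonzero null vectors $v\in\ker d\phi$ over $K$.
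\end{enumerate}
Then $\mc Z(K)=0$.
Hence every $R\in\mc S(K)$ sufficiently close to $\Ric^\lambda(g_0)$ equals $\Ric^\lambda(g)$, for a metric $g$ on $K$ close to $g_0$.
\end{thm}

\begin{proof}
Suppose that $u\in\mc Z(K)$ is nonzero, and let $\phi$ attain its maximum on $\supp u$ at $x$.
Then $u$ vanishes where $\phi>\phi(x)$.
The operator $P_{g_0}^*$ has principal symbol $g_0^{ab}\xi_a\xi_b\cdot\mathrm{id}$, so the level set through $x$ is non-characteristic.

We use the facts from section \ref{app-uc}.
In case (a), the coefficients of $P_{g_0}^*$ are analytic, and (U1) shows that $u$ vanishes near $x$.
In case (b), $u$ is smooth by (U2), because it is supported in the non-trapping domain $K$.
Then (U3) shows that $u$ vanishes near $x$.
In both cases, this contradicts $x\in\supp u$.
\end{proof}

\subsection{Pseudo-spheres}

As an illustration, we give an indefinite counterpart, on compact domains, of Hamilton's result for the round sphere \cite{Hamilton84}.
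Let $g_0$ be the induced metric on the quadric
\[
S^{p,q}=\{x\in\R^{p+1,q}:\la x,x\ra=1\},\qquad p,q\ge1,\quad p+q=n .
\]

\begin{cor}\label{cor-sphere}
On any compact domain $K\subset S^{p,q}$, every symmetric tensor field sufficiently $C^\infty$-close to $(n-1)g_0$ is the Ricci tensor of a smooth metric of signature $(p,q)$.
\end{cor}

\begin{proof}
The metric $g_0$ is analytic and $\Ric(g_0)=(n-1)g_0$.
Its null geodesics are affine lines, so $K$ is non-trapping.
For a vector $e$ with $\la e,e\ra=-1$, the function $\phi(x)=\la x,e\ra$ has gradient $e-\phi x$, whose square is $-1-\phi^2\ne0$.
Theorem \ref{thm-convex}(a) applies with $\lambda=0$.
\end{proof}

\appendix

\section{Analytic background}\label{app}

Here we state the standard results used above.

\subsection{Pseudodifferential operators}\label{app-psido}

We use the classical calculus on a closed $n$-manifold, see \cite[section 18.1]{Hormander}.
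For scalar operators with principal symbols $a$ and $b$, the commutator has principal symbol $-iH_ab$.

G\aa rding's inequality is needed only in its elementary form.
Let $G$ be a matrix operator of order one whose principal symbol has Hermitian part at least $2c_1|\xi|$, where $c_1>0$.
Then
\[
\re\la Gu,u\ra\ge c_1\|u\|_{1/2}^2-c_2\|u\|_0^2 .
\]
This follows by quantizing the positive square root of the difference between that Hermitian part and $c_1|\xi|$.

The remainders in the composition and adjoint formulas, and the Sobolev operator norms, are bounded by finitely many symbol seminorms.
Their number depends only on $n$, the orders and the Sobolev exponents.
Since these bounds apply entry by entry, the number does not depend on the size of the matrices.
The same is therefore true for the constant $c_2$.
In Lemma \ref{lem-basic}, all orders and exponents are fixed, so only a fixed number $r$ of derivatives of $\sigma$ enters.

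\subsection{Tame maps}\label{app-tame}

We follow the terminology of \cite{Hamilton82}.
A map between graded Fr\'echet spaces is \emph{tame} if it is continuous and locally satisfies $\|\Phi(f)\|_s\le c_s(1+\|f\|_{s+s_0})$, for a fixed $s_0$ and all large $s$.
It is \emph{smooth tame} if it is smooth and all its derivatives are tame.

\begin{enumerate}[(T1)]
\item
Smooth sections of a vector bundle over a compact manifold, with or without boundary, form a tame Fr\'echet space.
Nonlinear differential operators, and compositions of smooth tame maps, are smooth tame, see \cite[Part II, sections 1.3, 2.1 and 2.2]{Hamilton82}.
There is a linear extension operator $\Ext$ from $K$ to $N$ that is bounded in all $C^s$ and Sobolev norms of integer order $s\ge0$, see \cite{Seeley}.
\item
If a smooth tame family of linear maps is invertible and the family of inverses is tame, then the latter is smooth tame, see \cite[Part II, Theorem 3.1.1]{Hamilton82}.
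\item
Let $\Phi$ be a smooth tame map from an open subset of a tame space to a tame space.
If its derivative has a smooth tame family of right inverses, then the image under $\Phi$ of any neighbourhood of a point $f$ is a neighbourhood of $\Phi(f)$, see \cite[Part III, Theorem 1.1.3]{Hamilton82}.
\end{enumerate}

\subsection{Singularities and unique continuation}\label{app-uc}

Let $P$ be a second-order system with smooth coefficients and principal symbol $g^{ab}\xi_a\xi_b\cdot\mathrm{id}$, for a pseudo-Riemannian metric $g$.
Let $u$ be a distribution with $Pu=0$.
In (U1) and (U3), we assume that $g^{-1}(d\phi,d\phi)\ne0$ at a point $x$ and that, near $x$, the solution $u$ vanishes where $\phi>\phi(x)$.

\begin{enumerate}[(U1)]
\item
If the coefficients of $P$ are analytic, then $u$ vanishes near $x$.
This is Holmgren's theorem, cf.\ \cite[section 8.6]{Hormander}, which holds equally for determined systems.
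\item
The wave front set of $u$ is a union of inextendible null bicharacteristics, see \cite{DH} and, for systems, \cite{Dencker}.
\item
If $u$ is smooth and $v^av^b\nabla_a\nabla_b\phi>0$ for all nonzero null vectors $v\in\ker d_x\phi$, then $u$ vanishes near $x$.
This is H\"ormander's uniqueness theorem \cite[section 28.3]{Hormander}.
The underlying Carleman estimate applies to each component and absorbs the first-order coupling.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Besse}
A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{Dencker}
N.~Dencker, \emph{On the propagation of polarization sets for systems of real principal type}, J. Funct. Anal. \textbf{46} (1982), 351--372.

\bibitem{DeTurck81}
D.~M. DeTurck, \emph{Existence of metrics with prescribed Ricci curvature: local theory}, Invent. Math. \textbf{65} (1981), 179--207.

\bibitem{DeTurck83}
D.~M. DeTurck, \emph{The Cauchy problem for Lorentz metrics with prescribed Ricci curvature}, Compositio Math. \textbf{48} (1983), 327--349.

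\bibitem{DG}
D.~DeTurck and H.~Goldschmidt, \emph{Metrics with prescribed Ricci curvature of constant rank. I. The integrable case}, Adv. Math. \textbf{145} (1999), 1--97.

\bibitem{DH}
J.~J. Duistermaat and L.~H\"ormander, \emph{Fourier integral operators. II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem{GY}
J.~Goodman and D.~Yang, \emph{Local solvability of nonlinear partial differential equations of real principal type}, preprint, 1988.

\bibitem{Hamilton82}
R.~S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{Hamilton84}
R.~S. Hamilton, \emph{The Ricci curvature equation}, Seminar on nonlinear partial differential equations (Berkeley, 1983), Springer, New York, 1984, 47--72.

\bibitem{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I--IV}, Springer, Berlin, 1983--1985.

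\bibitem{NM}
G.~Nakamura and Y.~Maeda, \emph{Local smooth isometric embeddings of low-dimensional Riemannian manifolds into Euclidean spaces}, Trans. Amer. Math. Soc. \textbf{313} (1989), 1--51.

\bibitem{Seeley}
R.~T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{Sullivan}
D.~Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem{Vasy}
A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces} (with an appendix by S.~Dyatlov), Invent. Math. \textbf{194} (2013), 381--513.

\end{thebibliography}

\end{document}
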